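# Irreducibility of color evolution for 2 → n processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three colors and any number of partons, the characteristic polynomial of the one-loop soft anomalous dimension matrix is shown to be irreducible once charge conjugation has been taken into account. The only exception is gg → gg. This fixes the smallest possible size of the evolution matrix for every process. The eigenvalues can be written in radicals only for up to four partons and for $q\bar q\to q\bar q g$. The same holds for every odd number of colors, and whenever there are at least as many colors as color lines.

## 1 Introduction

Resumming wide-angle soft gluons requires the exponential of a matrix in color space, the soft anomalous dimension. Its size grows quickly with the number of partons, so it is important to know how far it can be broken into smaller pieces.

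The matrices were first obtained for 2 → 2 processes [1, 2] and for $qq\to qqg$ [3]. Sjödahl [4] treated all 2 → 3 processes. She found matrices of size 4, 11 and 22, the last because the 44 five-gluon states separate into two blocks. The matrix can now be constructed for any process, in trace bases [5] or in multiplet bases [6, 7, 8]. Chargeishvili [8] has evolved up to fifteen gluons numerically. Haag and Plätzer [9] diagonalize the matrix perturbatively in $1/N$, and determine the branch points of the spectrum for $q\bar q gg$.

These constructions do not tell whether the matrix can be reduced further. For gg → gg it can: Dokshitzer and Marchesini [2] found that three eigenvalues of the 6 × 6 block are linear in the kinematic integrals. The corresponding eigenvectors depend on the kinematics, so a search for ordinary symmetries would miss this reduction.

More is known for quarks alone. There the dipole operators generate all invariant operators, a property that already fails for two gluons [10]. For fundamental representations, non-degenerate spectra also follow from a limit in which the operators become a chain of Casimirs [11]. Related limits are used below, but with gluons the Casimirs do not separate all states.

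The question is answered here for all 2 → n processes. Apart from four gluons, no reduction beyond charge conjugation exists, even with a basis that depends rationally on the kinematics. In particular, the blocks found in [4] are minimal. The processes whose eigenvalues can be written in radicals are also classified. To my knowledge, neither statement was known even for gg → ggg.

Section 2 sets up the tools and applies them to four partons. Five gluons are treated in section 3, and all other processes by induction in section 4. The theorems and their consequences are collected in section 5, and section 6 concludes. The appendices contain a count of invariants and the Galois theory.

## 2 Gluon resummation

### 2.1 Color sectors

All partons are taken to be outgoing. A process has $n_q$ quarks, $n_q$ anti-quarks and $n_g$ gluons, and thus $m=n_q+n_g$ color lines. It is assumed throughout that

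$$N\ge 3,\qquad\text{and}\qquad N\text{ is odd or }N\ge m. \tag{2.1}$$

For $N=3$ this places no restriction on the process.

The amplitude lies in the space of overall color singlets and evolves as $\mathbf M=e^{-\tau\Gamma}\mathbf M_0$, with

$$\Gamma=\sum_{i<j}\Omega_{ij}\,\mathbf T_i\cdot\mathbf T_j,\qquad \sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j=-\mathbf T_i^2 . \tag{2.2}$$

Here $\mathbf T_i^2$ is $C_F=(N^2-1)/2N$ or $N$. The phase space integrals $\Omega_{ij}$ absorb all sign conventions and are treated as independent complex variables. For real $\Omega_{ij}$, $\Gamma$ is Hermitian.

The pair Casimirs $K_{ij}=(\mathbf T_i+\mathbf T_j)^2$ take the following values. Multiplets carry their SU(3) names, and the multiplet "0" is absent for $N=3$.

| pair | multiplets | values of $K_{ij}$ |
|---|---|---|
| $q\bar q$ | $1;\ 8$ | $0;\ N$ |
| $qg$ | $3;\ \bar 6;\ 15$ | $C_F;\ C_F+N-1;\ C_F+N+1$ |
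| $gg$ | $1;\ 8^a,8^s;\ 10,\overline{10};\ 27;$ "0" | $0;\ N;\ 2N;\ 2N+2;\ 2N-2$ |

If there are only gluons, charge conjugation, $t^a\to-(t^a)^T$ on every gluon, commutes with $\Gamma$. Its even and odd eigenspaces will be called *sectors*. For three gluons they are spanned by $f_{abc}$ and $d_{abc}$. Both are non-zero for any larger number of gluons, as is seen by multiplying three- and four-gluon tensors by factors $\delta_{ab}$. If there are quarks, the whole color space is one sector.

### 2.2 Factors and their roots

Fix a sector, and write $\chi(E)=\det(E-\Gamma)$ on it. For $n$ gluons the two polynomials are denoted $\chi_n^\pm$.

A *factor* $Q$ is a divisor of $\chi$ in $\mathbb C[E,\Omega_{ij}]$, normalized to be monic in $E$. It is homogeneous and, like $\chi$, depends only on the operator $E-\Gamma$. By (2.2) the identity is a combination of dipoles. One can therefore speak of the *roots of $Q$ at $A$* for any combination $A$ of dipoles and the identity. These roots are among the eigenvalues of $A$.

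A root $0$, $N$ or $C_F$ at $K_{ij}$, for the relevant type of pair, is called a singlet, octet or triplet root at $ij$.

Three properties are needed.

1. The sum of the roots of $Q$ is linear in $A$, by homogeneity.
2. On the span of commuting Hermitian operators, $\chi$ is a product of linear forms, and hence so is $Q$. This defines the *joint roots* of $Q$.
3. For real $\Omega_{ij}$ all roots of $Q$ are real. By Gårding's theorem on hyperbolic polynomials [12], the smallest root then obeys $\mu(A+B)\ge\mu(A)+\mu(B)$.

A standard consequence of second order perturbation theory will also be used.

**Lemma 1.** Let $A$ and $B$ be Hermitian, and let $P$ project on the lowest eigenspace of $A$, of dimension $r$. If the sum of the $r$ lowest eigenvalues of $A+tB$ is linear in $t$ for small $t$, then $(1-P)BP=0$.

*Proof.* The coefficient of $t^2$ in the sum is $-\sum|B_{ba}|^2/(E_b-E_a)$, where $a$ runs over the lowest eigenstates and $b$ over the others. All denominators are positive. ∎

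### 2.3 Fusing two partons

Consider operators $yK_{ij}+A'$, where $A'$ contains the charges of $i$ and $j$ only through $\mathbf T_i+\mathbf T_j$. On this subspace $\chi$ is a product with one *channel polynomial* for each multiplet of the pair.

The singlet, octet and triplet channels give the polynomials of smaller processes, with $E$ shifted by $y$ times the Casimir. In these processes the pair has been removed, replaced by a gluon, or replaced by a quark or anti-quark. The number $m$ never increases, so (2.1) is preserved.

In a sector of $n$ gluons with parity $\eta$, the singlet channel gives $\chi^\eta_{n-2}$. The two octets have opposite parities and together give $\chi^+_{n-1}\chi^-_{n-1}$.

Unique factorization now yields the following rule.

> If $Q$ has the root $\kappa$ at $K_{ij}$, its restriction is divisible by an irreducible factor of a channel polynomial with Casimir $\kappa$.

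We then say that $Q$ *contains* that factor. All roots of the contained factor are roots of $Q$.

If there is just one such channel and its polynomial is irreducible, $Q$ takes up the full multiplicity of $\kappa$, and is said to *exhaust* the channel. If every irreducible factor of $\chi$ exhausts one and the same channel, then $\chi$ is irreducible.

### 2.4 2 → 2 processes

For $q\bar qgg$ the polynomial is a cubic. If it were reducible, it would have a linear factor. By (2.2), the roots of this factor at $\mathbf T_q\cdot\mathbf T_{g_1}$ and $\mathbf T_q\cdot\mathbf T_{g_2}$ add up to $-N/2$ if it has an octet root at $q\bar q$, and to $0$ if it has a singlet root.

Each of the two roots is $-N/2$ or $\pm1/2$, so the first case is impossible. In the second case they are $1/2$ and $-1/2$. Exchanging the gluons then gives another linear factor with a singlet root, although that root is simple. The cubic is therefore irreducible.

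For four gluons, the results of [2] for the even block and of [4] for the odd block read

$$\chi_4^+=c\,\ell_1\ell_2\ell_3,\qquad \chi_4^-=\ell_1\ell_2\ell_3 . \tag{2.3}$$

The $\ell_i$ are linear. Their roots at $(K_{12},K_{13},K_{14})$ are the three arrangements of $(2N,N,N)$. The factor $c$ is symmetric in the gluons and has the roots $0$, $2N+2$ and $2N-2$ at each $K_{ij}$. For $N=3$ the last root is absent and $c$ is quadratic.

The factor $c$ is irreducible. Indeed, $K_{12}+K_{13}+K_{14}=4N$, so a linear factor of $c$ would have three different roots at these operators. It would then have six distinct images under permutations of the gluons.

## 3 2 → 3 processes

The five-parton processes with quarks are covered by section 4.4. Here it is shown that $\chi_5^\pm$ are irreducible. By (2.1), $N=3$ or $N\ge5$.

### 3.1 The factor with singlet roots

In either sector the singlet root at a pair $ij$ is simple, with eigenvector $\delta_{ij}f$ or $\delta_{ij}d$. Let $F_{ij}$ be the irreducible factor that has this root.

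Fuse gluons 4 and 5. By (2.3), the octet channels give $c\,(\ell_1\ell_2\ell_3)^2$. The singlet state of the pair 12 has $K_{45}=N$, and the $\ell_i$ have no singlet roots, so $F_{12}$ contains $c$. Since $c$ also has a singlet root at 13, $F_{12}=F_{13}$. By symmetry all $F_{ij}$ equal a single factor $F$.

The quotient $Q=\chi/F$ is thus symmetric in the five gluons and has no singlet roots. Its part in the octet channels of 45 is $(\ell_1\ell_2\ell_3)^k$ for some $k$. It remains to show that $Q=1$.

### 3.2 The remaining roots

Let $(s,\gamma)$ run over the joint roots of $Q$ at $(K_{12},K_{45})$. This collection is symmetric under $s\leftrightarrow\gamma$. The roots with $\gamma=N$ are $(N,N)$, occurring $2k$ times, and $(2N,N)$, occurring $k$ times. Hence $s=N$ occurs only with $\gamma=N$ or $\gamma=2N$.

After fusing 45, the part of $Q$ with a given $\gamma$ is symmetric in gluons 1, 2 and 3. Color conservation gives $K_{12}+K_{13}+K_{23}=3N+\gamma$. By property 1,

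$$\text{the mean of }s\text{ at fixed }\gamma\text{ is }N+\gamma/3. \tag{3.1}$$

This is applied three times.

- For $\gamma=2N-2$, with $N\ge5$, every $s$ is at least $2N-2$, which exceeds the required mean $(5N-2)/3$. So this value occurs neither as $\gamma$ nor as $s$.
- For $\gamma=2N+2$, every $s$ is now at least $2N$, which exceeds $(5N+2)/3$. This value is excluded as well.
- For $\gamma=2N$ there are $k$ roots with $s=N$. The mean $5N/3$ then requires $2k$ roots with $s=2N$.

Each sector has at most two states in which both pairs are decuplets or anti-decuplets. These are the tensors $T^{13}$ and $T^{14}$ of [4], or their partners in the other block. Therefore $k\le1$. If $k=0$, then $Q=1$.

### 3.3 Excluding a factor of degree six

Suppose $k=1$, so that $Q$ has degree six. Define $S_{ij}=2K_{ij}/N-3$, which obeys $\sum_{j\neq i}S_{ij}=0$.

Let $p_r(x)$ be the sum of the $r$-th powers of the roots of $Q$ at $\sum x_{ij}S_{ij}$. This is a permutation invariant polynomial on the five-dimensional space $W$ of couplings $x_{ij}$ modulo shifts by $a_i+a_j$. At $yS_{12}+zS_{45}$, section 3.2 gives the roots $\pm(y+z)$, twice each, and $\pm(y-z)$, once each.

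For each of the twelve pentagons $\pi$ on the vertices $1,\dots,5$, define

$$\lambda_\pi=\sum_{ij\notin\pi}x_{ij}-\sum_{ij\in\pi}x_{ij},\qquad q_r=\tfrac12\sum_\pi\lambda_\pi^r .$$

The $q_r$ are also invariants on $W$. Four pentagons contain both edges 12 and 45, four contain neither, and two contain each edge alone. Hence $q_r=p_r$ on the $(y,z)$ plane, where

$$q_2=6y^2+4yz+6z^2,\qquad q_4=4(y+z)^4+2(y-z)^4 .$$

On $W$ there is one quadratic invariant and there are two quartic ones (appendix A). Since $q_2^2$ and $q_4$ are independent on the plane, $p_2=q_2$ and $p_4=q_4$ on all of $W$.

Now take $x_{ij}=1$ on the edges of one pentagon and $x_{ij}=0$ otherwise. The $\lambda_\pi$ are $\pm5$, once each, and $\pm1$, five times each. Thus $p_2=30$ and $p_4=630$.

A permutation that maps this pentagon to its complement sends $x$ to $1-x$, which is $-x$ in $W$. The six real roots therefore have the form $\pm r_1,\pm r_2,\pm r_3$, with

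$$\sum r_i^2=15,\qquad \sum r_i^4=315>15^2 .$$

This is impossible. Hence $\chi_5^\pm$ are irreducible.

## 4 2 → n processes

### 4.1 Every factor reaches a singlet or an octet

**Lemma 2.** For $n\ge6$ gluons, every non-constant factor $Q$ has a singlet or an octet root at some pair.

*Proof.* Otherwise all roots of $Q$ at every $\mathbf T_i\cdot\mathbf T_j$ are at least $-1$. For a set $S$ of gluons not containing gluon 1, put $Y_S=\mathbf T_1\cdot\sum_{j\in S}\mathbf T_j$. Let $\mu_k$ be the smallest root of $Q$ at any $Y_S$ with $|S|=k$.

If $|S|=k+1$, then $kY_S$ is the sum of the $k+1$ operators $Y_{S\setminus\{j\}}$. Property 3 and (2.2) give

$$\mu_k\ge-k,\qquad \mu_{k+1}\ge\mu_k+\frac{\mu_k}{k},\qquad \mu_{n-1}=-N. \tag{4.1}$$

For $N\ge n$ the first and last relations contradict each other. Assume therefore that $N$ is odd.

The eigenvalues of $2Y_S+N$ are Casimir differences $C(\lambda')-C(\lambda)$, where $\lambda'$ occurs in the product of $\lambda$ with the adjoint. The highest weights are either equal or differ by a root. For a positive root $\alpha$, with $(\alpha,\alpha)=2$ and Weyl vector $\rho$,

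$$C(\lambda+\alpha)-C(\lambda)=(\lambda+\rho,\alpha)+1\ge2 .$$

So $Y_S$ has no eigenvalue strictly between $-N/2$ and $1-N/2$.

Since $\mu_1>-N/2>\mu_{n-1}$, there is a $k$ with $\mu_k>-N/2\ge\mu_{k+1}$. Then $\mu_k\ge1-N/2$, and

$$-\frac N2\ \ge\ \mu_{k+1}\ \ge\ \mu_k+\frac{\mu_k}{k}\ \ge\ \Big(1-\frac N2\Big)-1 .$$

Equality must hold throughout, so $\mu_k=-k=1-N/2$. This makes $N$ even, a contradiction. ∎

It will also be used that, for $n\ge5$, any two pairs are linked by a chain of pairs in which neighbors are disjoint.

### 4.2 Six gluons

This case is special because its singlet channel, (2.3), is reducible.

**Every irreducible factor has an octet root.** Suppose that $Q$ has none. By Lemma 2 it has a singlet root, say at 12, and so contains a factor of the four-gluon polynomial of gluons 3, 4, 5, 6. The $\ell_i$ have octet roots, so this factor is $c$. Thus $Q$ has the joint root $(0,2N+2)$ at $(K_{12},K_{56})$. This root belongs to a single state $\psi$, in which 12 is a singlet and both 34 and 56 are 27-plets.

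Consider $A=(N+2)K_{12}+NK_{56}$. By the table in section 2.1, its eigenvalue $a=2N(N+1)$ arises only from the joint values $(0,2N+2)$ and $(N,N)$. Hence $a$ is a simple root of $Q$ at $A$.

At $A+\epsilon B$ this root is analytic and equals $a+\epsilon\,\varphi(B)+O(\epsilon^2)$, with $\varphi$ linear in $B$. By degenerate perturbation theory, $\varphi(B)$ is an eigenvalue of $B$ projected onto the $a$-eigenspace of $A$.

Take $B=K_{12}+t\,\mathbf T_1\cdot\mathbf T_5$. At $t=0$ one has $\varphi=0$. This is the lowest eigenvalue of the projected operator, and it is simple, with eigenvector $\psi$. The lowest eigenvalue is therefore linear for small $t$. By Lemma 1, $\mathbf T_1\cdot\mathbf T_5\,\psi$ has no component in which both 12 and 56 are octets.

Such a component does exist. The generators $\mathbf T_1^a$ turn the singlet into linearly independent octet states, so it is enough that some generator on gluon 5 takes some 27-plet state to a state with an octet component. Let $X$ be the matrix unit $e_{1N}$. Then $X\otimes X$ lies in the 27-plet. Acting with $X^\dagger$ on the first factor gives $[X^\dagger,X]\otimes X$, whose $8^a$ component is proportional to $[[X^\dagger,X],X]=-2X\neq0$. This is a contradiction.

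**There is only one irreducible factor.** A factor with an octet root at some pair contains $\chi_5^+$ or $\chi_5^-$ at that pair. It therefore has octet roots at all disjoint pairs, and hence at every pair. So $\chi$ has at most two irreducible factors, counted with multiplicity.

Suppose there are two. Each contains exactly one five-gluon polynomial at every pair. Such a polynomial has a simple singlet root at each pair of the unfused gluons. Each factor thus has the joint root $(N,0)$ exactly once at $(K_{ij},K_{56})$, for every pair $ij$ among gluons 1, 2, 3, 4.

On the other hand, the singlet channel of 56 includes $\ell_1\ell_2\ell_3$, and two of the three $\ell_i$ must belong to the same factor. Any two of them share the root $N$ at one of $K_{12}$, $K_{13}$, $K_{14}$. That factor would have the joint root $(N,0)$ twice. Hence $\chi_6^\pm$ are irreducible.

### 4.3 Seven or more gluons

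Let $n\ge7$, and assume that $\chi^\pm_{n-1}$ and $\chi^\pm_{n-2}$ are irreducible. Let $Q$ be an irreducible factor of $\chi_n^\eta$.

If $Q$ has an octet root at some pair, it contains $\chi^+_{n-1}$ or $\chi^-_{n-1}$. Both have singlet roots at every disjoint pair. With Lemma 2 it follows that $Q$ always has a singlet root somewhere.

At that pair $Q$ exhausts the singlet channel $\chi^\eta_{n-2}$, which in turn has singlet roots at all disjoint pairs. Following a chain of disjoint pairs, $Q$ exhausts the singlet channel of 12. This holds for every irreducible factor, so $\chi_n^\eta$ is irreducible.

### 4.4 Processes with quarks

The argument is an induction on the number of partons. The spaces for $q\bar q$ and $q\bar qg$ are one-dimensional, and $q\bar qgg$ was treated in section 2.4.

**One quark pair and $n_g\ge3$.** Let $Q$ be an irreducible factor. Fusing $q\bar q$ shows that $Q$ contains an irreducible factor of a process with $n_g$ or $n_g+1$ gluons only.

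Every such factor has a singlet or octet root at $g_1g_2$ or at $g_1g_3$. This is immediate for three gluons. It follows from (2.3) for four gluons, and from irreducibility for five or more.

Fuse that pair of gluons. By induction, $Q$ contains the full polynomial of a smaller process with one quark pair and at least one unfused gluon $g_k$. This polynomial has a triplet root at $qg_k$. Again by induction, $Q$ exhausts the triplet channel of $qg_k$.

Choose $j\ne1,k$. The channel just exhausted has a triplet root at $\bar qg_j$, so $Q$ exhausts that channel too. The latter has a triplet root at $qg_1$. Every irreducible factor therefore exhausts the triplet channel of $qg_1$, and $\chi$ is irreducible.

**Two or more quark pairs.** Let partons 1 and 2 be a quark and an anti-quark. Their singlet and octet channel polynomials are irreducible by induction. If $\chi$ were reducible, it would have a factor whose roots at $K_{12}$ are exactly the singlet ones.

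These are the lowest eigenvalues of $K_{12}$. By property 1 and Lemma 1, $\mathbf T_1\cdot\mathbf T_3$ would then preserve the singlet channel. In fact it maps every non-zero singlet state of the pair to a non-zero octet state. So $\chi$ is irreducible.

## 5 Results

Sections 2 to 4 prove the first of the following theorems. The second is derived from it in appendix B. Both assume (2.1), and so cover every process for $N=3$.

**Theorem 1.** For every process other than that with four gluons, $\det(E-\Gamma)$ is irreducible in $\mathbb C[E,\Omega_{ij}]$ on each sector.

**Theorem 2.** The eigenvalues of $\Gamma$ can be expressed by radicals in the $\Omega_{ij}$ if the process has at most four partons, or is $q\bar q\to q\bar qg$ up to crossing. For every other process, no eigenvalue can be so expressed.

Theorem 1 has three consequences for a sector of dimension $d$.

- **There are no generic degeneracies.** An irreducible polynomial has a non-zero discriminant. Away from a hypersurface in the $\Omega_{ij}$, the $d$ eigenvalues are distinct, and they are branches of a single algebraic function.
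- **There are no further blocks.** No basis with entries rational in the $\Omega_{ij}$ makes $\Gamma$ block triangular, since the blocks would factorize $\chi$.
- **Every amplitude needs the whole sector.** For $\mathbf M_0\ne0$, the polynomial of lowest degree in $\Gamma$ that annihilates $\mathbf M_0$, with coefficients rational in the $\Omega_{ij}$, divides $\chi$. It must therefore equal $\chi$. For generic $\Omega_{ij}$, $e^{-\tau\Gamma}\mathbf M_0$ contains all $d$ exponentials, however simple the color structure of $\mathbf M_0$.

The minimal size of the evolution matrix is thus $d$. For 2 → 3 processes this gives:

| process | $N=3$ | $N\ge5$ | eigenvalues in radicals |
|---|---|---|---|
| $q\bar q\to q\bar qg$ | 4 | 4 | yes |
| $gg\to q\bar qg$ | 10 | 11 | no |
| $gg\to ggg$, each sector | 16 | 22 | no |

For $n$ gluons and $N=3$, Jantzen's twining formula [13] shows that the even and odd dimensions differ by the number of singlets of $n$ SU(2) doublets. The 145 six-gluon states thus form irreducible blocks of sizes 75 and 70. The 827 888 726 fifteen-gluon states of [8] form two irreducible blocks of equal size.

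Treating the $\Omega_{ij}$ as independent is legitimate for the virtual evolution of $n\ge5$ massless partons, where $\Omega_{ij}\propto\ln(-s_{ij}/\mu^2)$ [14]. In complex kinematics, a small loop around a generic collinear configuration $s_{ij}=0$ shifts this logarithm and no other. A polynomial relation among the logarithms, with coefficients rational in the momenta, would then hold on a full lattice of shifts and would have to be trivial. The theorems therefore apply to four-dimensional kinematics. Since the two-loop massless matrix is proportional to the one-loop matrix [14], they apply at two loops as well.

## 6 Conclusions

The block structure of one-loop color evolution has been determined for all 2 → n processes in QCD. Charge conjugation gives two blocks when there are only gluons, and there is a single block when quarks are present. The additional factorization for gg → gg does not recur. Diagonalization in radicals ends with $q\bar q\to q\bar qg$, where the characteristic polynomial is a quartic.

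These statements concern generic $\Omega_{ij}$. Special configurations or observables, for which the $\Omega_{ij}$ obey relations, may still simplify, and efficient numerical methods such as [8] are not affected.

Two questions are left open. The proof does not cover even $N$ with $4\le N<m$, where the inequalities (4.1) can be saturated. Also, the Galois groups in Theorem 2 have been shown to be non-solvable, but have not been identified.

## A Invariants of five gluons

The space $W$ is the permutation representation of $S_5$ on the ten pairs, modulo the one on the five gluons. By Molien's formula, the number of invariants of degree $r$ is the group average of the coefficient of $t^r$ in $1/\det(1-tg)$.

| class | elements | $1/\det(1-tg)$ | $t^2$ | $t^4$ |
|---|---|---|---|---|
| identity | 1 | $(1-t)^{-5}$ | 15 | 70 |
| (12), (12)(34) | 25 | $(1-t)^{-1}(1-t^2)^{-2}$ | 3 | 6 |
| (123) | 20 | $(1-t)(1-t^3)^{-2}$ | 0 | −2 |
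| (123)(45) | 20 | $(1+t)(1-t^6)^{-1}$ | 0 | 0 |
| (1234) | 30 | $(1-t)(1-t^2)^{-1}(1-t^4)^{-1}$ | 1 | 2 |
| (12345) | 24 | $(1-t^5)^{-1}$ | 0 | 0 |

The averages are $120/120=1$ and $240/120=2$.

## B Galois groups

For the processes in the first part of Theorem 2, all irreducible factors have degree at most four, so they are solvable by radicals. For the others $\chi$ is irreducible. It is therefore enough to show that its Galois group $G$ over $\mathbb C(\Omega_{ij})$ is not solvable.

### B.1 Reduction to four processes

Restrict $\chi$ to a linear subspace of the $\Omega_{ij}$. The roots of $\chi$ specialize to those of the restriction. A subgroup $D\subset G$, the decomposition group, respects this assignment and maps onto the Galois group of the restriction [15]. By the going-down theorem, the assignments for two subspaces can be chosen to agree on their intersection.

In particular, the degree of every irreducible factor of a restriction divides $|G|$. Moreover, $G$ is non-solvable if the group of some channel polynomial is.

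Fusion reduces six or more gluons to five. It reduces every process with quarks and $m\ge4$ to $q\bar qggg$. The cases left are $q\bar qggg$, three quark pairs, and five gluons with $N\ge5$ or $N=3$.

Two facts about solvable permutation groups are used [16].

- A primitive solvable group has prime power degree $p^r$ and acts by affine maps on $\mathbb F_p^r$.
- In particular, a transitive solvable group of prime degree $p$ has order dividing $p(p-1)$.

### B.2 Degrees 10, 11 and 22

A transitive solvable group of degree $2p$, with $p$ an odd prime, has either two blocks of size $p$ or $p$ blocks of size two. Its order divides $2p^2(p-1)^2$ or $2^pp(p-1)$. So no transitive solvable group of degree 10, 11 or 22 has order divisible by three.

The polynomial of $q\bar qggg$ has degree 10 or 11, and its triplet channel is the irreducible cubic of $q\bar qgg$. For $N\ge5$, $\chi_5^\pm$ have degree 22, and their octet channels include the irreducible cubic $c$. In all these cases three divides $|G|$, so $G$ is not solvable.

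### B.3 Three quark pairs

Here $\chi$ has degree six. Fusing one pair gives a quadratic and the irreducible quartic of $q\bar qq\bar qg$. A further fusion of the quartic gives the irreducible cubic of $q\bar qgg$. The group of the quartic is therefore $A_4$ or $S_4$, and $D$ acts primitively on these four roots.

In any block system for $G$, the four roots must then lie in one block or in four different blocks. Neither is possible for blocks of size two or three. So $G$ is primitive of degree six, and hence not solvable.

### B.4 Five gluons with three colors

Fuse gluons 4 and 5. In either sector, the sixteen roots are distributed as follows, as can be read off from the basis in [4].

| multiplet of 45 | polynomial | roots at $K_{12}$ |
|---|---|---|
| singlet | linear | 3 |
| octets | $c$, quadratic | 0, 8 |
| octets | $(\ell_1\ell_2\ell_3)^2$ | 3, 3, 3, 3, 6, 6 |
| decuplets | quartic | 3, 3, 6, 8 |
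| 27-plet | cubic | 3, 6, 8 |

**The cubic is irreducible.** In its channel $K_{12}+K_{13}+K_{23}=17$. A linear factor would have the three different roots 3, 6, 8 at these operators, and hence six images under permutations.

**The quartic is irreducible.** Here the sum is 15. A linear factor would have the roots 3, 6, 6 in some order, and its images would give the root 6 twice at $K_{12}$. Two irreducible quadratic factors would each be invariant under cyclic permutations of gluons 1, 2, 3. Their roots at $K_{12}$ would have mean 5, but no two of 3, 3, 6, 8 add up to 10.

Thus $D$ has one orbit $X$ of size three and one of size four. All other orbits have size at most two, and one of them consists of the two roots of $c$. An element $g\in D$ of 3-power order that cycles $X$ moves at most six roots.

**The group $G$ is primitive.** The possible block sizes are two, four and eight.

For blocks of size two, the partners of the roots in $X$ would form a $D$-orbit of size three, which must be $X$ itself. Three roots cannot be paired among themselves.

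For blocks of size four or eight, $g$ moves too few roots to permute any blocks. Hence $X$ lies in one block $\mathcal B$, and $\mathcal B$ is invariant under $D$. Label the roots by their joint values at $(K_{12},K_{45})$, so that

$$X=\{(3,8),(6,8),(8,8)\}.$$

Fusing 12 instead shows in the same way that $\{(8,3),(8,6),(8,8)\}$ lies in one block. The root $(8,8)$ is simple and belongs to both sets, so this block is again $\mathcal B$. Now $(8,3)$ is a root of $c$ and $(8,6)$ is a root of the quartic. Invariance under $D$ gives $|\mathcal B|\ge3+2+4=9$, a contradiction.

If the primitive group $G$ were solvable, it would act by affine maps on $\mathbb F_2^4$. A non-trivial affine map fixes at most eight points, whereas $g$ fixes at least ten. So $G$ is not solvable, which completes the proof of Theorem 2. ∎
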